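\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,url}

\newcommand{\real}{\mathbb{R}}
\newcommand{\colspan}{\mathrm{colspan}}
\newcommand{\qed}{\hfill$\Box$\par}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}{Lemma}
\newtheorem{DEFI}{Definition}
\newtheorem{EXAMPLE}{Example}

\begin{document}

\title{Measurement Bounds for Sparse Signal Ensembles via One Redundant Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In distributed compressive sensing, several sensors measure related sparse signals separately and one decoder recovers them all.
Duarte, Wakin, Baron, Sarvotham, and Baraniuk determined exactly which allocations of Gaussian measurements permit recovery when the supports of the common and innovation components are known.
Their proof combines Hall's marriage theorem, three matrix transformations, and an induction on determinants.
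We give a short, self-contained proof that uses none of these.
If recovery fails, then a dimension count shows that one measurement equation is redundant, and this makes a Gaussian vector orthogonal to a nonzero subspace that is independent of it.
The converse follows from the same count.
For unknown supports, leaving out one equation at a time also improves the known bound: each group of sensors needs only one spare measurement in total, rather than one per sensor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

{\em Compressive sensing} (CS) recovers a sparse signal $x \in \real^N$ from fewer than $N$ linear measurements~\cite{CRT,Donoho}.
For a single signal with $K$ nonzero entries, the noiseless limits are easy to state.
With probability one, $K$ Gaussian measurements suffice if the locations of these entries are known, and $K+1$ suffice if they are not~\cite{DCS}.

{\em Distributed compressive sensing} (DCS), introduced by Baron et al.~\cite{DCS}, concerns $J$ sensors, each of which measures only its own signal.
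If the signals have a component in common, then the sensors can divide the cost of measuring it, although not every division works.
Duarte et al.~\cite{Duarte} (see also~\cite{DCS}) characterized the divisions that do.
As in Slepian--Wolf coding~\cite{SW}, there is one inequality for each subset of the sensors.
Their main theorem states that these inequalities suffice when the locations are known.
Two companion theorems give a converse and treat unknown locations.

The proof of the main theorem in~\cite{Duarte} has several stages.
Hall's theorem~\cite{Hall} matches the unknown coefficients to measurements in a bipartite graph.
The system matrix is then transformed by subtracting columns, selecting rows, and permuting columns, until it is square with a Gaussian diagonal.
An induction on minors shows that the result is invertible.
Park et al.~\cite{Park} follow the same plan for components shared by only some of the sensors.
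One can also deduce the theorem from Rado's theorem on independent transversals~\cite{Rado}, or from Lov\'asz's formula for the rank of generic vectors chosen from given subspaces~\cite{Lovasz,RazWigderson}.
That route moves the difficulty into a generalization of Hall's theorem, which is usually proved by induction or by matroid intersection; see~\cite{Weaver} for a recent account.

In this paper, we prove the theorem directly from two facts.
First, $d$ or more homogeneous linear equations in $d$ unknowns that have a nonzero solution are linearly dependent.
Second, a Gaussian vector is orthogonal to a given nonzero vector with probability zero.
We use no matching or matroid theorem, no determinant, and no induction.

The ingredients have precedents.
The principle that a generic row cannot obey a nontrivial relation fixed by the other rows underlies Edmonds' linear-algebraic treatment of distinct representatives~\cite{Edmonds} and Lov\'asz's notion of general position~\cite{Lovasz}.
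These are the closest relatives of our argument.
The same principle drives the cross-validation step for unknown locations in~\cite{Duarte}.
Sorting errors by the set of sources that they affect is familiar from the random binning proof of the Slepian--Wolf theorem~\cite{Cover}.
Our contribution is to combine these ideas so that no matching has to be found.

Section~\ref{sec:models} recalls the signal model and Section~\ref{sec:bounds} states the three theorems, the last in a stronger form than in~\cite{Duarte}.
Section~\ref{sec:central} contains the entire proof of the main theorem, and Section~\ref{sec:discussion} discusses its scope.
The companion theorems are proved in the appendices.
None of the proofs relies on a cited result.

\section{Signal Ensemble Models}
\label{sec:models}

This section describes the common/innovation model of~\cite{Duarte}, largely in the notation used there.

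\subsection{Notation}

The sensors are indexed by $\Lambda := \{1,\dots,J\}$, and sensor $j$ observes $x_j \in \real^N$.
The {\em ensemble} is the stacked vector $X = [x_1^T~\cdots~x_J^T]^T \in \real^{JN}$.
The blocks of other vectors $U, H \in \real^{JN}$ are likewise written $u_j, h_j$.
Throughout, {\em full rank} means full column rank.

\subsection{Common and Innovation Components}

Let $S_C, S_1, \dots, S_J$ be subsets of $\{1,\dots,N\}$, and let $P_C, P_1, \dots, P_J$ consist of the corresponding columns of the $N \times N$ identity matrix.
These sets define the {\em location matrix}
\begin{equation}
P = \begin{bmatrix}
P_C & P_1 & \cdots & \mathbf{0}\\
\vdots & \vdots & \ddots & \vdots\\
P_C & \mathbf{0} & \cdots & P_J
\end{bmatrix}.
\label{eq:P}
\end{equation}
We put $K_j(P) := |S_j|$.
A factorization $X = P\Theta$ amounts to a decomposition
$$
x_j = z_C + z_j, \qquad j \in \Lambda,
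$$
with a {\em common component} $z_C$ supported in $S_C$ and {\em innovation components} $z_j$ supported in $S_j$.
The {\em value vector} $\Theta$ lists the entries of these components on their respective sets.

\begin{DEFI}
A {\em common/innovation ensemble sparsity model} (ESM) is a set $\mathcal{P}$ of full-rank matrices of the form~(\ref{eq:P}).
A matrix $P \in \mathcal{P}$ is {\em feasible} for $X$ if $X \in \colspan(P)$, and $\mathcal{P}_F(X)$ is the set of feasible matrices.
\end{DEFI}

Every such model is finite, because there are finitely many choices of $S_C, S_1, \dots, S_J$.

\begin{EXAMPLE}
\label{ex:model}
To allow a comparison, we borrow the running example of~\cite{Duarte}, in which $x_1 = [3~1~0~0]^T$ and $x_2 = [1~1~0~0]^T$.
Take $S_C = \{1,2\}$, $S_1 = \{1\}$, and $S_2 = \emptyset$.
Then $P$ has full rank, and its column span consists of the ensembles
$$
u_1 = [a~c~0~0]^T, \quad u_2 = [b~c~0~0]^T, \qquad a,b,c \in \real,
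$$
among which is $X$.
\end{EXAMPLE}

\section{Bounds for Distributed Measurements}
\label{sec:bounds}

We now state the results.
The ensemble $X$ is fixed, and all probabilities refer to the measurement matrices.

\subsection{Measurement Model}

Sensor $j$ records $y_j = \Phi_j x_j$, where $\Phi_j$ has size $M_j \times N$ and $M_j \ge 0$.
Stacking these vectors gives $Y = \Phi X$, with $\Phi := \mathrm{diag}(\Phi_1,\dots,\Phi_J)$.
We call $\Phi$ {\em Gaussian} if the entries of $\Phi_1,\dots,\Phi_J$, taken together, are independent and identically distributed nondegenerate Gaussian variables.

The rows of $\Phi$ are indexed by pairs $r = (j,m)$ with $j \in \Lambda$ and $1 \le m \le M_j$.
We write $\phi_r^T$ for row $m$ of $\Phi_j$, so that row $r$ of $\Phi$ is the linear functional $U \mapsto \phi_r^T u_j$.
Deleting this row from $\Phi$ leaves a matrix $\Phi^{(r)}$.
If $\Phi$ is Gaussian, then $\phi_r$ is independent of $\Phi^{(r)}$.

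\subsection{Recovery with a Known Location Matrix}

The bounds involve the following quantity from~\cite{Duarte}.

\begin{DEFI}
The {\em overlap size} of a set $\Gamma \subseteq \Lambda$ is
$$
K_C(\Gamma,P) := \left|\{ n \in S_C : n \in S_j \text{ for all } j \notin \Gamma \}\right|.
$$
\end{DEFI}

The main theorem is~\cite[Theorem~1]{Duarte}.
We prove it in Section~\ref{sec:central}.

\begin{THEO}
\label{theo:known}
{\em (Achievable, known $P$)}
Let $\mathcal{P}$ be a common/innovation ESM, let $P \in \mathcal{P}_F(X)$, and let $\Phi$ be Gaussian.
Suppose that every $\Gamma \subseteq \Lambda$ satisfies
\begin{equation}
\sum_{j \in \Gamma} M_j \;\ge\; K_C(\Gamma,P) + \sum_{j \in \Gamma} K_j(P).
\label{eq:bound}
\end{equation}
Then, with probability one, $Y = \Phi P \widehat{\Theta}$ has exactly one solution $\widehat{\Theta}$, and this solution satisfies $P\widehat{\Theta} = X$.
\end{THEO}

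Each of the inequalities is necessary, however the measurements are designed.
This is~\cite[Theorem~2]{Duarte}, which we prove in Appendix~\ref{app:converse}.

\begin{THEO}
\label{theo:converse}
{\em (Converse)}
Let $\mathcal{P}$ be a common/innovation ESM, let $P \in \mathcal{P}_F(X)$, and let $\Phi_1,\dots,\Phi_J$ be arbitrary.
If~(\ref{eq:bound}) fails for some $\Gamma \subseteq \Lambda$, then $Y = \Phi P\widehat{\Theta}$ has a solution with $P\widehat{\Theta} \neq X$.
\end{THEO}

\begin{EXAMPLE}
\label{ex:known}
In Example~\ref{ex:model}, the inequalities~(\ref{eq:bound}) read $M_1 \ge 1$, $M_2 \ge 1$, and $M_1 + M_2 \ge 3$.
Each right hand side counts the parameters that can vary while the signals outside $\Gamma$ stay fixed.
These are $a$ for $\Gamma = \{1\}$, $b$ for $\Gamma = \{2\}$, and $a,b,c$ for $\Gamma = \{1,2\}$.
\end{EXAMPLE}

\subsection{Recovery with an Unknown Location Matrix}

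A decoder that must search for the location matrix needs some way to test its candidates.
One spare measurement in each group of sensors is enough, as we prove in Appendix~\ref{app:unknown}.

\begin{THEO}
\label{theo:unknown}
{\em (Achievable, unknown $P$)}
Let $\mathcal{P}$ be a common/innovation ESM and let $\Phi$ be Gaussian.
There is a decoder, using only $Y$, $\Phi$, and $\mathcal{P}$, with the following property.
If some $P^* \in \mathcal{P}_F(X)$ satisfies
\begin{equation}
\sum_{j \in \Gamma} M_j \;\ge\; 1 + K_C(\Gamma,P^*) + \sum_{j \in \Gamma} K_j(P^*)
\label{eq:strict}
\end{equation}
for every nonempty $\Gamma \subseteq \Lambda$, then the decoder returns $X$ with probability one.
\end{THEO}

This implies~\cite[Theorem~3]{Duarte}, which has $|\Gamma|$ in place of the $1$ in~(\ref{eq:strict}).
To our knowledge, the sharper form is new.
For one sensor and no common component, both forms give the familiar count $K+1$.

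\begin{EXAMPLE}
With $P^*$ as in Example~\ref{ex:model}, condition~(\ref{eq:strict}) holds for $M_1 = M_2 = 2$.
Four measurements therefore suffice, whereas the bound in~\cite{Duarte} asks for five.
\end{EXAMPLE}

\section{Central Proof and Dimension Count}
\label{sec:central}

For a full-rank matrix $P$ of the form~(\ref{eq:P}), put $V := \colspan(P)$ and
$$
V_\Gamma := \{ U \in V : u_j = 0 \text{ for all } j \notin \Gamma \}, \qquad \Gamma \subseteq \Lambda.
$$
The following lemma, proved in Section~\ref{sec:dimension}, is the general form of the count in Example~\ref{ex:known}.

\begin{LEMM}
\label{lemma:dim}
The right hand side of~(\ref{eq:bound}) equals $\dim V_\Gamma$.
\end{LEMM}

\subsection{Proof of Theorem~\ref{theo:known}}
\label{sec:mainproof}

Since $X \in V$ and $P$ has full rank, it suffices to show that $V \cap \ker\Phi = \{0\}$ with probability one.

{\bf A finite list of null events}:
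For each $\Gamma \subseteq \Lambda$ and each row $r = (j,m)$, define the subspace
$$
W_{\Gamma,r} := \{ u_j : U \in V_\Gamma,\ \Phi^{(r)} U = 0 \} \subseteq \real^N,
$$
and consider the event
\begin{equation}
W_{\Gamma,r} \neq \{0\} \quad \text{and} \quad \phi_r \perp W_{\Gamma,r}.
\label{eq:event}
\end{equation}
Given $\Phi^{(r)}$, the subspace $W_{\Gamma,r}$ is fixed and $\phi_r$ is still Gaussian.
Hence~(\ref{eq:event}) has probability zero.\footnote{The event is measurable because it is defined by ranks. Let the columns of $B$ be a basis of $V_\Gamma$, and let $B_j$ be block $j$ of $B$. Then~(\ref{eq:event}) says that the rank of $\Phi^{(r)}B$ increases when the rows of $B_j$ are appended, but not when the row $\phi_r^T B_j$ is appended.}
There are finitely many pairs $(\Gamma,r)$, so with probability one none of these events occurs.

{\bf Failure forces one of these events}:
Suppose that $H \in V$ is nonzero and $\Phi H = 0$.
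Let $\Gamma := \{ j : h_j \neq 0 \}$, so that $H \in V_\Gamma$.
By~(\ref{eq:bound}) and Lemma~\ref{lemma:dim}, the sensors in $\Gamma$ own at least $\dim V_\Gamma$ rows of $\Phi$.
These rows all vanish at $H \neq 0$, so they are linearly dependent as functionals on $V_\Gamma$.
Thus some row $r = (j,m)$ with $j \in \Gamma$ agrees on $V_\Gamma$ with a linear combination of the other rows.
It then vanishes at every $U \in V_\Gamma$ with $\Phi^{(r)}U = 0$, which means that $\phi_r \perp W_{\Gamma,r}$.
But $W_{\Gamma,r}$ contains $h_j \neq 0$, so~(\ref{eq:event}) occurs. \qed

\subsection{Proof of Lemma~\ref{lemma:dim}}
\label{sec:dimension}

Since $P$ has full rank, each $U \in V$ has a unique decomposition $u_j = z_C + z_j$ with $z_C$ supported in $S_C$ and each $z_j$ supported in $S_j$.
We have $U \in V_\Gamma$ exactly when $z_j = -z_C$ for all $j \notin \Gamma$.
These equations determine the innovations outside $\Gamma$, and they can be met exactly when $z_C$ is also supported in every $S_j$ with $j \notin \Gamma$.
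The free parameters are therefore $K_C(\Gamma,P)$ entries of $z_C$ and, for each $j \in \Gamma$, the $K_j(P)$ entries of $z_j$. \qed

\section{Discussion}
\label{sec:discussion}

The right hand side of~(\ref{eq:bound}) is called the conditional sparsity in~\cite{DCS}, where subspace dimension is already compared with entropy.
The proof above needs nothing about this quantity except that it is the dimension of $V_\Gamma$.
For dense measurement matrices, dimension counts are known to exclude null vectors from much more general sets, by means of covering arguments~\cite{SYC,Stotz}.
For a subspace, linear dependence does this work, and the choice of $\Gamma$ accounts for the block structure of $\Phi$.

The form~(\ref{eq:P}) enters only through Lemma~\ref{lemma:dim}.
With the bounds written in terms of $\dim V_\Gamma$, all three theorems therefore hold for any finite family of full-rank location matrices, including those with the partially common components of~\cite{Park}.
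The Gaussian assumption can also be relaxed: the proofs need only that the vectors $\phi_r$ are independent and that each lies in any given proper subspace with probability zero.

The argument also measures the ambiguity that remains when the bounds fail.
With probability one,
$$
\dim (V \cap \ker\Phi) = \max_{\Gamma \subseteq \Lambda} \Big( \dim V_\Gamma - \sum_{j \in \Gamma} M_j \Big).
$$
Each term on the right is a lower bound, by counting equations on $V_\Gamma$.
For equality, let $\Gamma$ consist of all $j$ such that $h_j \ne 0$ for some $H \in V \cap \ker\Phi$.
Then $V \cap \ker\Phi$ is the subspace of $V_\Gamma$ on which the rows owned by $\Gamma$ vanish.
As in Section~\ref{sec:mainproof}, these rows are independent on $V_\Gamma$ unless one of the events~(\ref{eq:event}) occurs.
This identity is the Rado--Lov\'asz rank formula~\cite{Rado,Lovasz} in dual form, and we claim no novelty for it.

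Like those of~\cite{Duarte}, our results concern exact recovery from noiseless data.
They give no stability guarantee, and the decoder for unknown locations may have to examine every matrix in $\mathcal{P}$.

\appendices

\section{Proof of Theorem~\ref{theo:converse}}
\label{app:converse}

Suppose that~(\ref{eq:bound}) fails for $\Gamma$.
By Lemma~\ref{lemma:dim}, the sensors in $\Gamma$ own fewer than $\dim V_\Gamma$ rows, so these rows all vanish at some nonzero $H \in V_\Gamma$.
The remaining rows vanish on the whole of $V_\Gamma$.
Hence $X + H \in \colspan(P)$ differs from $X$ and satisfies $\Phi(X+H) = Y$. \qed

\section{Proof of Theorem~\ref{theo:unknown}}
\label{app:unknown}

The decoder of~\cite{Duarte} sets aside one measurement from every sensor simultaneously for cross-validation.
We modify it so that only one measurement is left out at a time.
Say that $P \in \mathcal{P}$ is {\em accepted} if
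\begin{itemize}
\item $\Phi^{(r)} P$ has full rank for every row $r$, and
\item $Y = \Phi P \Theta_P$ for some vector $\Theta_P$.
\end{itemize}
The decoder goes through $\mathcal{P}$ in a fixed order and returns $P\Theta_P$ for the first accepted matrix.
It returns zero if there is none.

By~(\ref{eq:strict}), the inequalities~(\ref{eq:bound}) for $P^*$ survive the deletion of any one row.
Theorem~\ref{theo:known} thus shows that, with probability one, every $\Phi^{(r)}P^*$ has full rank.
Since $P^*$ is feasible, it is then accepted.

It remains to show that, with probability one, no accepted matrix gives a wrong answer.
For each $P \in \mathcal{P}$ and each row $r = (j,m)$, let $e_{P,r} \in \real^N$ be block $j$ of
$$
P \big(\Phi^{(r)} P\big)^{\dagger} \Phi^{(r)} X - X,
$$
where $\dagger$ denotes the pseudoinverse.
This vector depends only on $\Phi^{(r)}$, so the event
\begin{equation}
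e_{P,r} \neq 0 \quad \text{and} \quad \phi_r^T e_{P,r} = 0
\label{eq:event2}
\end{equation}
has probability zero.
With probability one, none of these finitely many events occurs.

Now suppose that $P$ is accepted and that $\widehat{X} := P\Theta_P$ has $\widehat{x}_j \neq x_j$ for some $j$.
Taking $\Gamma = \{j\}$ in~(\ref{eq:strict}) gives $M_j \ge 1$, so $r = (j,1)$ is a row.
Since $\Phi^{(r)}P$ has full rank and $\Phi^{(r)}P\Theta_P = \Phi^{(r)}X$, we have $e_{P,r} = \widehat{x}_j - x_j \neq 0$.
Row $r$ of the equation $\Phi\widehat{X} = \Phi X$ gives $\phi_r^T e_{P,r} = 0$.
A wrong answer thus forces one of the null events~(\ref{eq:event2}). \qed

\begin{thebibliography}{99}

\bibitem{CRT}
E.~J. Cand\`es, J.~Romberg, and T.~Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' {\em IEEE Trans. Inf. Theory}, vol.~52, no.~2, pp.~489--509, 2006.

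\bibitem{Donoho}
D.~L. Donoho, ``Compressed sensing,'' {\em IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1289--1306, 2006.

\bibitem{DCS}
D.~Baron, M.~F. Duarte, M.~B. Wakin, S.~Sarvotham, and R.~G. Baraniuk, ``Distributed compressive sensing,'' arXiv:0901.3403, 2009.

\bibitem{Duarte}
M.~F. Duarte, M.~B. Wakin, D.~Baron, S.~Sarvotham, and R.~G. Baraniuk, ``Measurement bounds for sparse signal ensembles via graphical models,'' {\em IEEE Trans. Inf. Theory}, vol.~59, no.~7, pp.~4280--4289, 2013; arXiv:1102.2677.

\bibitem{SW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' {\em IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{Hall}
P.~Hall, ``On representatives of subsets,'' {\em J. London Math. Soc.}, vol.~10, pp.~26--30, 1935.

\bibitem{Park}
J.~Park, S.~Hwang, J.~Yang, and D.~Kim, ``Generalized distributed compressive sensing,'' arXiv:1211.6522, 2012.

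\bibitem{Rado}
R.~Rado, ``A theorem on independence relations,'' {\em Quart. J. Math.}, vol.~13, pp.~83--89, 1942.

\bibitem{Lovasz}
L.~Lov\'asz, ``Flats in matroids and geometric graphs,'' in {\em Combinatorial Surveys (Proc. Sixth British Combinatorial Conf.)}. London: Academic Press, 1977, pp.~45--86.

\bibitem{RazWigderson}
O.~E. Raz and A.~Wigderson, ``Subspace arrangements, graph rigidity and derandomization through submodular optimization,'' arXiv:1901.09423, 2019.

\bibitem{Weaver}
N.~Weaver, ``Linear and matrix generalizations of some combinatorial min-max theorems,'' arXiv:2605.30048, 2026.

\bibitem{Edmonds}
J.~Edmonds, ``Systems of distinct representatives and linear algebra,'' {\em J. Res. Nat. Bur. Standards}, vol.~71B, no.~4, pp.~241--245, 1967.

\bibitem{Cover}
T.~M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for ergodic sources,'' {\em IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~226--228, 1975.

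\bibitem{SYC}
T.~Sauer, J.~A. Yorke, and M.~Casdagli, ``Embedology,'' {\em J. Stat. Phys.}, vol.~65, pp.~579--616, 1991.

\bibitem{Stotz}
D.~Stotz, E.~Riegler, and H.~B\"olcskei, ``Almost lossless analog signal separation,'' arXiv:1305.3422, 2013.

\end{thebibliography}

\end{document}
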